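\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Phonon Spectrum and Damping of Binary Quantum Droplets at All Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a self-bound boson mixture the phonon is stabilized by its coupling to spin waves. The existing microscopic spectrum uses this coupling at zero momentum and frequency, and therefore has the Bogoliubov shape and no width. In this work we obtain the one-loop density response at all momenta and frequencies, for arbitrary masses and intraspecies couplings. When expressed through the sound velocity $v$, the resulting spectrum is accurate to one more order in the gas parameter along the whole branch. For equal masses it reduces to a single integral of elementary functions. We find that the interaction shift of the phonon changes sign, going from $mv^2$ at low momentum to $-13mv^2/2$ at high momentum. It has a square-root cusp where decay into two spin waves sets in. We also obtain the Beliaev damping rate, which crosses over from $p^5$ to $p$ and, for unequal masses, to $p^9$.
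\end{abstract}

\maketitle

\textit{Introduction}--
A Bose mixture with a weakly attractive mean-field energy can be held against collapse by the Lee-Huang-Yang (LHY) energy \cite{Petrov}. The resulting droplets have been observed in homonuclear \cite{Cabrera,Semeghini} and heteronuclear \cite{DErrico} mixtures. Their Bogoliubov phonon frequency is imaginary at long wavelengths. Gu and Yin \cite{GuYin} showed, with Beliaev's method \cite{Beliaev}, that virtual pairs of spin waves make it real, and they obtained the sound velocity.

The same velocity follows from the compressibility \cite{Ota}. The approach has since been recast as a single-mode model \cite{Xiong} and applied to dipolar droplets \cite{Zhang}, and pairing theories have been proposed as alternatives \cite{HuLiu,Rakhimov}. In these theories of the binary droplet, the stabilizing term does not depend on momentum. Momentum-dependent one-loop corrections are known for a single component \cite{Beliaev,Mohling,Wong,BN97}. Low-momentum corrections and damping rates are also known for mixtures and spinor gases that are stable in mean field \cite{Utesov,Phuc,Recati}. To our knowledge, the phonon branch of a droplet has not been computed beyond the local approximation. The issue matters more here than in a gas, because the fluctuation term is as large as the mean-field term.

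In this work we compute the whole branch. For equal masses we evaluate the Beliaev self-energy at arbitrary momentum, which gives Eqs.~(\ref{F}) and (\ref{main}). For arbitrary masses we construct the one-loop response kernel from its absorptive part and a sum rule, which gives Eqs.~(\ref{kernel}) and (\ref{general}). The two calculations are independent and agree at every momentum where both apply. The damping in the sound regime is given by Eqs.~(\ref{rate}) and (\ref{rate9}). The method is perturbation theory in the gas parameter, and errors are estimated by power counting.

\textit{Model}--
We consider the uniform bulk of a mixture at zero temperature, with $\hbar=1$ and
\begin{equation}
H=\int d^3r\Big[-\sum_i\psi_i^\dagger\frac{\nabla^2}{2m_i}\psi_i
+\frac12\sum_{ij}g_{ij}\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i\Big],\qquad i,j=1,2 .
\end{equation}
We write $g=\sqrt{g_{11}g_{22}}$, $g_{12}=-g+\delta g_{12}$, $n=n_1+n_2$, and $\delta g=2n_1n_2\,\delta g_{12}/n^2$. For equal masses $g=4\pi a/m$, and the expansion parameter is $\zeta=\sqrt{na^3/\pi}$. For unequal masses $\zeta$ denotes the order of the gas parameter. The ratios $m_1/m_2$ and $g_{11}/g_{22}$ are held fixed, and $pa\ll1$ throughout.

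In the droplet regime $\delta g/g=O(\zeta)$ and $n_1/n_2=\sqrt{g_{22}/g_{11}}\,[1+O(\zeta)]$. For equal masses the energy density is \cite{Petrov}
\begin{equation}\label{energy}
\mathcal E=\tfrac12\delta g\,n^2+\tfrac{64}{15}gn^2\zeta ,
\end{equation}
and the phonon spectrum of Ref.~\cite{GuYin} is
\begin{equation}\label{old}
\omega^2=\epsilon_p(\epsilon_p+2mv^2),\qquad mv^2=\delta g\,n+16gn\zeta ,
\end{equation}
with $\epsilon_p=p^2/2m$. At zero pressure $\delta g=-\frac{64}{5}g\zeta$, so $mv^2=\frac{16}{5}gn\zeta$. The spin-wave velocity $c_s=\sqrt{gn/m}$ is larger than $v$ by a factor of order $\zeta^{-1/2}$.

We expand about $\delta g_{12}=0$, where both Bogoliubov branches are real, and count $\delta g_{12}$ as a one-loop term. Integrals $\int_q=\int d^3q/(2\pi)^3$ are dimensionally regularized, so the $g_{ij}$ are the physical couplings.

\textit{Symmetric Case}--
We first take $m_1=m_2=m$ and $g_{11}=g_{22}$, and use units $m=gn=1$, in which $g=8\pi^2\zeta$. With $c,d=(\psi_1\pm\psi_2)/\sqrt2$, the interaction at $\delta g_{12}=0$ is $\frac g2:\!(c^\dagger d+d^\dagger c)^2\!:$, and only $c$ is condensed. The $c$ excitations are then free particles. The $d$ excitations are spin waves with energy $E_q=\sqrt{\epsilon_q(\epsilon_q+2)}$ and structure factor $S_q=\epsilon_q/E_q$. Their Bogoliubov coefficients are $(1\pm S_q)/2\sqrt{S_q}$.

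The cubic term is $g\sqrt n:\!(d+d^\dagger)(c^\dagger d+d^\dagger c)\!:$. It converts a $c$ particle of momentum $\mathbf p$ into spin waves $\mathbf q$ and $\mathbf k=\mathbf p-\mathbf q$ with amplitude $g\sqrt n\,A_+$. It creates all three from the ground state with amplitude $-g\sqrt n\,A_-$. Here
\begin{equation}
A_\pm=\frac{S_q+S_k\pm2S_qS_k}{2\sqrt{S_qS_k}} .
\end{equation}
The tree and tadpole terms give $2\delta g\,n+g\langle d^\dagger d\rangle$ in the normal self-energy. The chemical potential is $\mu=\delta g\,n+g\langle d^\dagger d\rangle+g\langle dd\rangle$, where $g\langle dd\rangle=-g\int_q1/(2E_q)=8\zeta$. With $\Omega=E_q+E_k$ we therefore have
\begin{equation}\label{Sigma}
\Sigma^{11}_{cc}(p,\omega)-\mu=\delta g\,n-8\zeta
+\frac g2\int_q\Big[\frac{A_+^2}{\omega-\Omega+i0}-\frac{A_-^2}{\omega+\Omega}\Big].
\end{equation}

For $p\gg mv$ the anomalous self-energy moves the pole only in second order. The pole is then at $\omega=\epsilon_p+\delta g\,n+\zeta F$, where $\delta g\,n+\zeta F$ is Eq.~(\ref{Sigma}) at $\omega=\epsilon_p$. The loop can be reduced to one integration (Supplemental Material, Sec.~A). With $z=p/2mc_s$,
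\begin{equation}\label{F}
F(z)=8\Big(z+\frac1z\Big)\arctan z+\frac2z\int_0^{\operatorname{arsinh}z}\!d\tau\,(W_+L_++W_-L_-),
\end{equation}
where $y=\cosh\tau$, $R=\sqrt{y^2+z^4}$, and
\begin{equation*}
W_\pm=\pm\frac{[R\pm(y^2-z^2)]^2}{2Ry^2},\qquad
L_\pm=\ln\frac{R\pm yx_++i0}{R\pm yx_-+i0},\qquad
x_\pm=\frac{z^2}{y\mp1}\mp1 .
\end{equation*}
Since $F(0)=16$, this result joins Eq.~(\ref{old}) for $p\ll mc_s$. Restoring units, the whole branch is
\begin{equation}\label{main}
\omega^2=\epsilon_p\,[\epsilon_p+2\Delta(p)],\qquad
\Delta(p)=mv^2+gn\zeta\,[F(z)-16].
\end{equation}
This is the equal-mass case of Eq.~(\ref{general}) below. If $v$ is the exact sound velocity, its relative error is $O(\zeta^2)$, up to logarithms, except near the threshold discussed below. Equation~(\ref{old}) has relative error $O(\zeta)$ even with the exact $v$. If the lowest-order $v$ is used, Eq.~(\ref{main}) gives the interaction shift $\Delta(p)$ to leading order without any free parameter.

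The behavior of $F$ is derived in Sec.~B. At small momentum,
\begin{equation}\label{small}
F=16-\tfrac{34}{9}z^2+\tfrac{43}{30}z^4\ln z+O(z^4).
\end{equation}
The $p^4$ term in $\omega^2$ is thus multiplied by $1-34\zeta/9$. The same factor multiplies the gradient term found by Braaten and Nieto for a single component \cite{BN97}. This is a check on Eq.~(\ref{F}), since the spin waves obey the same Bogoliubov equations as the phonons of that gas.

The function $F$ is real below
\begin{equation}
p_c=\frac{4}{\sqrt3}\,mc_s ,
\end{equation}
where $\epsilon_p=2E_{p/2}$. Above $p_c$ the phonon decays into two spin waves at the rate $\Gamma=-2\,\mathrm{Im}\,\omega$, with
\begin{equation}\label{Gammadd}
\Gamma=gn\zeta\,\frac{2\pi}{z}\int_0^{\tau_*}d\tau\,\frac{(R+z^2-y^2)^2}{Ry^2}.
\end{equation}
The upper limit is fixed by $2y_*^2(y_*+1)=z^2(2y_*+1)$. Near the threshold $z_c=2/\sqrt3$,
\begin{equation}\label{cusp}
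F(z)\simeq F(z_c)+\frac{36\pi}{5\sqrt{11}}\sqrt{1-p^2/p_c^2-i0}.
\end{equation}
The dispersion has a downward cusp, and the width opens as a square root. The kinematic argument by which Ref.~\cite{GuYin} excludes spin waves from the decay products holds only for $p<mc_s$.

At large momentum,
\begin{equation}\label{large}
\mathrm{Re}\,F=-8+\frac{2\pi^2}{z}+O\Big(\frac{\ln z}{z^2}\Big),\qquad \mathrm{Im}\,F\simeq-4\pi z .
\end{equation}
The second relation gives $\Gamma=8\pi a^2np/m$, the expected two-body collision rate. The first shows that at zero pressure
\begin{equation}\label{sign}
\Delta(0)=mv^2,\qquad \mathrm{Re}\,\Delta(p\gg mc_s)\to-\tfrac{13}{2}\,mv^2 .
\end{equation}
The local theory keeps $\Delta=mv^2$, so it has the wrong sign at high momentum. We also show in Sec.~B that $F(z_c)<64/5$, which means $\Delta(p_c)<0$. The shift therefore changes sign while the line is still sharp.

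The negative shift does not endanger stability. By Eqs.~(\ref{small}) and (\ref{large}), $(16-\mathrm{Re}\,F)/z^2$ is bounded. For small $\zeta$ we thus have $\mathrm{Re}\,\omega>vp$ at every $p>0$, and the Landau velocity for phonon emission in the bulk is $v$.

\textit{Asymmetric case}--
For equal masses and $g_{11}\ne g_{22}$ we use the rotated fields of Ref.~\cite{GuYin}, $c=(\sqrt{n_1}\psi_1+\sqrt{n_2}\psi_2)/\sqrt n$ and $d=(\sqrt{n_2}\psi_1-\sqrt{n_1}\psi_2)/\sqrt n$. At $\delta g_{12}=0$ the interaction is half the normal-ordered square of
\begin{equation*}
\sqrt g\,(c^\dagger d+d^\dagger c)+(\sqrt{g_{11}}-\sqrt{g_{22}})\,d^\dagger d .
\end{equation*}
The new vertices have at most one $c$ leg and do not enter $\Sigma_{cc}$ at one loop. They mix $c$ and $d$ at order $\zeta$, which moves the pole at order $\zeta^2$. Equations (\ref{F})--(\ref{sign}) hold unchanged.

For unequal masses we work with the density response matrix $\chi_{ij}$. We define its kernel $K_{ij}$ by
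\begin{equation}
(\chi^{-1})_{ij}=\delta_{ij}\frac{m_i(\omega^2-\epsilon_{ip}^2)}{n_ip^2}-K_{ij}(p,\omega),\qquad \epsilon_{ip}=\frac{p^2}{2m_i}.
\end{equation}
At zeroth order $K_{ij}=e_ie_j$, with $e_1=\sqrt{g_{11}}$ and $e_2=-\sqrt{g_{22}}$. The lower and upper branches, $\lambda=c,d$, have frequencies $\omega_\lambda(q)$ and relative density amplitudes $r_{i\lambda}(q)$ given by
\begin{equation}\label{modes}
m_i(\omega_\lambda^2-\epsilon_{iq}^2)\,r_{i\lambda}=q^2e_i\sum_je_jn_jr_{j\lambda},\qquad
2\omega_\lambda\sum_im_in_ir_{i\lambda}^2=q^2 .
\end{equation}
We write the first-order kernel as a quadratic form, $\mathcal K[r]=\sum_{ij}n_in_j(K_{ij}-e_ie_j)r_ir_j$.

Its absorptive part comes from the creation of two quasiparticles. In density variables \cite{Popov} the only cubic term is kinetic. For species $i$ it is
\begin{equation*}
-\mathcal L_3=n_ir_i\Big[\frac{m_i}{2}\mathbf u_i^2-\frac{(\nabla r_i)^2}{8m_i}\Big],
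\end{equation*}
where $r_i=\delta n_i/n_i$ and the longitudinal field $\mathbf u_i$ obeys $\nabla\cdot\mathbf u_i=-\dot r_i$. Let $\omega_q=\omega_\lambda(q)$, $\omega_k=\omega_{\lambda'}(k)$, and $\Omega=\omega_q+\omega_k$. A density wave $r$ of frequency $\Omega$ creates this pair with amplitude
\begin{align}
M_{\lambda\lambda'}&=\sum_in_ir_i\,r_{i\lambda}(q)\,r_{i\lambda'}(k)\,V_i ,\label{M}\\
4m_iV_i&=\mathbf q\cdot\mathbf k\Big(1+\frac{\omega_q\omega_k}{\epsilon_{iq}\epsilon_{ik}}\Big)-p^2
+\frac{\Omega}{\epsilon_{ip}}\Big(\mathbf p\cdot\mathbf q\,\frac{\omega_q}{\epsilon_{iq}}+\mathbf p\cdot\mathbf k\,\frac{\omega_k}{\epsilon_{ik}}\Big).\label{V}
\end{align}
The absorptive part fixes the one-loop kernel up to a polynomial in $\omega^2$. The $f$-sum rule reduces the polynomial to a constant, and the third-moment sum rule \cite{Puff} fixes the constant. Sum rules and dispersion relations are used in a similar way for the electron gas \cite{GrossKohn}. The result (Sec.~C) is
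\begin{equation}\label{kernel}
\mathcal K(p,\omega)[r]=\mathcal K_\infty[r]+\sum_{\lambda\lambda'}\int_q\frac{\Omega\,M_{\lambda\lambda'}^2}{(\omega+i0)^2-\Omega^2},
\end{equation}
where, with $\mathcal S_{ij}(q)=n_in_j\sum_\lambda r_{i\lambda}r_{j\lambda}$,
\begin{align}\label{Kinf}
\mathcal K_\infty[r]={}&2\delta g_{12}n_1n_2r_1r_2+\int_q\Big[\sum_{i\lambda}n_ir_i^2r_{i\lambda}^2\frac{\omega_\lambda^2+\epsilon_{iq}^2}{2\epsilon_{iq}}\nonumber\\
&+\sum_{ij}e_ie_j\mathcal S_{ij}r_ir_j+g\,\mathcal S_{12}\frac{q^2}{3p^2}(r_1-r_2)^2\Big].
\end{align}

First-order perturbation of $\det\chi^{-1}=0$ shifts $\omega^2$ by $p^2w(p)$, where
\begin{equation*}
w(p)=\frac{\mathcal K(p,\omega_c(p))[r_c]}{\sum_im_in_ir_{ic}^2}.
\end{equation*}
Here $w$ may be evaluated at $n_1/n_2=\sqrt{g_{22}/g_{11}}$, while $\omega_c$ below is taken at the actual densities. At $p\sim mv$ the two-loop terms are as important as $w(p)-w(0)$. To this accuracy, however, they only change the slope of the branch (Sec.~D). In terms of the exact slope $v$ we obtain
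\begin{equation}\label{general}
\omega^2=\omega_c^2(p)+p^2\,[\,v^2+w(p)-w(0)\,].
\end{equation}
The relative error is $O(\zeta^2)$, up to logarithms, away from two-particle thresholds. For equal masses $\omega_c=\epsilon_p$, and we show in Sec.~C that $mw=\delta g\,n+gn\zeta F(z)$. Equation~(\ref{general}) then becomes Eq.~(\ref{main}).

\textit{Beliaev damping}--
For $p\ll mc_s$ the dominant decay is into two phonons. Define the mass density $\rho=\sum_im_in_i$ and the mass $m_*$ by $m_*^2=\rho/\sum_i(n_i/m_i)$. The branch is then $\omega^2\simeq v^2p^2+(p^2/2m_*)^2$. The fluctuation energy adds a local term to the vertex (\ref{M}), of relative strength
\begin{equation*}
\kappa=n\mathcal E'''/\mathcal E'' .
\end{equation*}
For any masses $\mathcal E$ is a sum of terms in $n^2$ and $n^{5/2}$, so $\kappa=5/2$ at zero pressure.

Put $p=2m_*v\sinh\theta$ and $Y=\cosh\theta$. The golden rule gives (Sec.~E)
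\begin{equation}\label{rate}
\Gamma=\frac{(m_*v)^5}{4\pi\rho\,Y}\int_0^\theta d\tau\,
\frac{[\,Y^2+(1+\kappa)\tilde R-(2+\kappa)y^2\,]^2}{y^2\tilde R},
\end{equation}
where $y=\cosh\tau$ and $\tilde R=\sqrt{y^2+Y^2(Y^2-1)}$. At zero pressure its limits are
\begin{equation}\label{limits}
\Gamma=\frac{121\,p^5}{3840\pi\rho}\quad(p\ll m_*v),\qquad
\Gamma=\frac{81\,(m_*v)^4\,p}{32\pi\rho}\quad(p\gg m_*v).
\end{equation}
The $p^5$ law is the standard hydrodynamic one \cite{LP}. Its coefficient is $121/36$ times Beliaev's value $3/(320\pi\rho)$ for a gas, which Eq.~(\ref{rate}) reproduces at $\kappa=0$.

For unequal masses the zeroth-order branch bends as $\omega_c=p^2/2m_*-bp^4+\dots$, with
\begin{equation}\label{b}
b=\frac{m_*}{16\rho\,g_{11}}\Big(\frac{m_1}{m_*^2}-\frac1{m_1}\Big)^2 .
\end{equation}
The decay amplitude acquires a corresponding term, and Eq.~(\ref{rate}) must be supplemented by
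\begin{equation}\label{rate9}
\delta\Gamma=\frac{m_*^2p}{8\pi\rho}\Big[\frac83(2+\kappa)\,m_*v^2\,bp^4+\frac95\,b^2p^8\Big].
\end{equation}
The $p^9$ term dominates once $bp^4\gg m_*v^2$. For a mass difference of order one, this happens above $p\sim m_*\sqrt{vc_s}$, still well below $m_*c_s$. At larger momenta the damping is given by the imaginary part of Eq.~(\ref{general}).

\textit{Discussion}--
For $p\gg mv$ the quantity $\mathrm{Re}\,\Delta(p)$ is the displacement of the Bragg line \cite{Steinhauer} from the recoil energy. As an example take $^{39}$K with $a=48$ Bohr radii and $n=10^{15}\,\mathrm{cm}^{-3}$. Then $\zeta\approx2.3\times10^{-3}$ and $mv^2/h\approx60$ Hz, and the limiting shift in Eq.~(\ref{sign}) is about $-0.4$ kHz. The threshold is at $p_c\approx13\,\mu\mathrm m^{-1}$, below the $16\,\mu\mathrm m^{-1}$ transferred by counterpropagating 767 nm beams. The sign change and the onset of damping are thus in the kinematic range of Bragg spectroscopy, although resolving them requires a large droplet. A sign change of the Bragg shift has been seen in a single-component gas \cite{Lopes}, but at $pa\sim1$. Here it occurs at $pa\ll1$, however dilute the liquid.

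We have not computed the next correction to $v$ itself. As for a single component \cite{BN99}, it involves three-body scattering data, and in Eqs.~(\ref{main}) and (\ref{general}) $v$ serves as the measurable input. We have also not evaluated the small width of the equal-mass branch for $p\sim mc_s$ below $p_c$, which is at most of order $gn\zeta^2$. Effective ranges enter at relative order $\zeta^2r_e/a$ and can matter when $|r_e|\gg a$.

\textit{Conclusion}--
In conclusion, we have extended the microscopic theory of phonons in a binary droplet from zero momentum to the whole branch, and from equal to arbitrary masses. The branch is stable, but it does not have the Bogoliubov form. For equal masses its interaction shift changes sign below a sharp threshold for decay into spin waves. The damping rate in the sound regime is fixed by the equation of state and the zeroth-order dispersion.

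\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

\textit{A. Reduction of the loop}--
We use $m=gn=1$ and put $q=2\sinh\theta_q$, so that $E_q=\sinh2\theta_q$ and $S_q=\tanh\theta_q$. Define
\begin{equation*}
\sigma=\theta_q+\theta_k,\quad \tau=\theta_q-\theta_k,\quad
x=\cosh\sigma,\quad h=\sinh\sigma,\quad y=\cosh\tau,\quad s=\sinh\tau .
\end{equation*}
The addition formulas give
\begin{gather*}
\Omega=2hy,\qquad A_\pm=\frac{h\pm(x-y)}{\sqrt{E_qE_k}},\qquad qk=2(x-y),\\
(q+k)^2=4(x-1)(y+1),\qquad (q-k)^2=4(x+1)(y-1).
\end{gather*}
The measure is
\begin{equation*}
\int_q=\frac{1}{4\pi^2p}\int q\,dq\,k\,dk=\frac1{2\pi^2p}\int E_qE_k\,d\sigma\,d\tau .
\end{equation*}
With $p=2z$, the triangle condition $|q-k|<p<q+k$ becomes $x_-<x<x_+$ and $|s|<z$.

We set $\omega=\epsilon_p=2z^2$ in Eq.~(\ref{Sigma}), combine the two fractions, and use $h\,d\sigma=dx$. This gives
\begin{equation}\label{double}
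F=-8+\frac2z\int_0^{\operatorname{arsinh}z}\!d\tau\int_{x_-}^{x_+}\!dx\,\frac ND ,
\end{equation}
with
\begin{equation*}
N=y[(x-y)^2+h^2]+2z^2(x-y),\qquad D=z^4-y^2h^2+i0 .
\end{equation*}
The ultraviolet divergence appears as a $\tau^{-2}$ singularity at $\tau=0$. A momentum cutoff $\Lambda$ corresponds to $x<\Lambda^2/2$. It produces the Hadamard finite part of the $\tau$ integral, a pure term $-8\Lambda$, and terms that vanish as $\Lambda\to\infty$. The linear term cancels against the second Born terms in $\delta g$ and $\langle dd\rangle$, each of which contributes $+4\Lambda$. We therefore take the finite part.

Since $D=R^2-y^2x^2$, partial fractions give
\begin{equation*}
\frac ND=-\frac2y+\frac{yW_+}{R+yx}-\frac{yW_-}{R-yx+i0}.
\end{equation*}
The last two terms integrate to $W_+L_++W_-L_-$. For the first we use $x_+-x_-=2(z^2/s^2-1)$ and $d\tau/y=ds/(1+s^2)$:
\begin{equation*}
\frac8z\,\mathrm{f.p.}\!\int_0^z\frac{ds}{1+s^2}\Big(1-\frac{z^2}{s^2}\Big)=8+8\Big(z+\frac1z\Big)\arctan z .
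\end{equation*}
Adding $-8$ gives Eq.~(\ref{F}).

\textit{B. Properties of $F$}--
With $s=zt$, the second term of Eq.~(\ref{F}) is $2\int_0^1dt\,(W_+L_++W_-L_-)/y$.

\emph{Small $z$.} At fixed $t$,
\begin{align*}
W_+/y&=2-z^2(2+t^2)+\dots,& L_+&=-2\ln t-\tfrac14z^2(1-t^2)+\dots,\\
W_-&=-\tfrac12z^4(1-\tfrac12t^2)^2+\dots,& L_-&=\ln\frac{4(1-t^2)}{z^2t^2}+\dots
\end{align*}
The $W_+$ part gives $8-\frac{82}9z^2$. The $W_-$ part gives $2z^4\ln z\int_0^1(1-t^2/2)^2dt=\frac{43}{30}z^4\ln z$. The first term of Eq.~(\ref{F}) is $8+\frac{16}3z^2+O(z^4)$. Their sum is Eq.~(\ref{small}).

\emph{Threshold.} We always have $yx_+>R$, because $\Omega\ge E_p>\epsilon_p$ on the boundary $|q-k|=p$. Hence $\mathrm{Im}\,L_-=\pi$ exactly when $yx_-<R$. This inequality is equivalent to
\begin{equation*}
f(y)\equiv\frac{2y^2(y+1)}{2y+1}<z^2 .
\end{equation*}
The function $f$ increases from $f(1)=4/3$, which gives $z_c$ and Eq.~(\ref{Gammadd}). Near threshold $f'(1)=22/9$ gives $\tau_*^2=\frac{12}{11}(p^2/p_c^2-1)$, and $W_-=-6/5$. The singular part of $F$ is
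\begin{equation*}
\frac{2}{z_c}\cdot\frac65\int_0^\infty d\tau\,\ln\Big(1-\frac{\tau_*^2+i0}{\tau^2}\Big)=\frac{12\pi}{5z_c}\sqrt{-\tau_*^2-i0},
\end{equation*}
which is Eq.~(\ref{cusp}).

\emph{Large $z$.} For $y\ll z$ we have $W_+=O(y^2/z^2)$ and
\begin{equation*}
W_-=2-\frac{2z^2}{y^2}+O\Big(\frac{y^2}{z^2}\Big),\qquad
\mathrm{Re}\,L_-=2\ln\coth\frac\tau2+\frac{2y}{z^2}+\dots
\end{equation*}
The region $y\sim z$ contributes $O(z^{-2}\ln z)$ to $\mathrm{Re}\,F$. We use
\begin{equation*}
\int_0^\infty\frac{d\tau}{y^2}\,2\ln\coth\frac\tau2=\pi,\quad
\int_0^\infty d\tau\,2\ln\coth\frac\tau2=\frac{\pi^2}2,\quad
\int_0^\infty\frac{d\tau}y=\frac\pi2 .
\end{equation*}
The real part of the second term of Eq.~(\ref{F}) is then $-4\pi z+(2\pi^2-4\pi)/z$, and the first term is $4\pi z-8+4\pi/z$. The imaginary part tends to $-4\pi z\int_0^\infty d\tau/y^2=-4\pi z$. This gives Eq.~(\ref{large}).

\emph{Sign at threshold.} At $z^2=4/3$ the first term of Eq.~(\ref{F}) is less than $13.86$. We write
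\begin{equation*}
W_+L_++W_-L_-=2(1-z^2/y^2)L_+-|W_-|(L_--L_+).
\end{equation*}
Here $L_-\ge L_+\ge0$. Also $L_+\le-2\ln t$, because $x_+=(y+1)/t^2-1$, $x_-\ge y$, and $R\ge y$.

For $t\ge\frac12$ we drop the second piece and use $2(1-z^2/y^2)\le\frac67$ and $1/y\le\frac{\sqrt3}2$. This range adds less than $0.46$ to $F$.

For $t\le\frac12$ the first piece is nonpositive, and $|W_-|/y\ge R/2y^3>0.57$. In this range $yx_+\ge7$ and $\frac53\le R<1.77$. The difference $yx_--R$ increases with $t$ from zero and stays below $0.106$. Therefore
\begin{equation*}
L_--L_+=\ln\Big[\frac{yx_+-R}{yx_++R}\,\frac{yx_-+R}{yx_--R}\Big]>\ln(0.59\times31)>2.9 ,
\end{equation*}
and this range adds less than $-1.65$. Altogether $F(z_c)<12.67<64/5$.

\textit{C. The response kernel}--
Eliminating the phase at fixed density gives, for each species,
\begin{equation*}
\mathcal L=\frac{m\mathbf j^2}{2n}-\frac{(\nabla n)^2}{8mn},\qquad \nabla\cdot\mathbf j=-\dot n .
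\end{equation*}
The transverse part of $\mathbf j$ is of second order in $r$ and first enters the quartic vertex. Expanding $1/n$ gives $\mathcal L_3$. A plane wave has $\mathbf u=\omega\mathbf p\,r/p^2$, and summing over the three assignments of legs gives Eq.~(\ref{V}).

The one-loop kernel consists of a bubble with two such vertices and a tadpole. All vertices are polynomial in the external frequency. After the frequency integration, the kernel is therefore the spectral term in Eq.~(\ref{kernel}) plus a polynomial in $\omega^2$.

To fix the polynomial, we first replace the contact interaction by smooth potentials, for which the moment sum rules are finite. This leaves the vertex unchanged. The $f$-sum rule gives $\chi_{ij}\to\delta_{ij}n_ip^2/m_i\omega^2$, so the polynomial is a constant. The $\omega^{-4}$ term of $\chi$ is the double commutator of $H$ with the currents \cite{Puff}. Equivalently, the constant is the second-order change of energy, without the quantum pressure, under sudden displacements $\xi_ie^{i\mathbf p\cdot\mathbf r}+\mathrm{c.c.}$ along $\mathbf p$, with $r_i=p\xi_i$.

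The kinetic energy contributes $2T_ir_i^2$, where
\begin{equation*}
T_i=n_i\int_q\sum_\lambda r_{i\lambda}^2\frac{\omega_\lambda^2+\epsilon_{iq}^2}{4\epsilon_{iq}}
\end{equation*}
is the kinetic energy density of species $i$. The interaction $U_{12}(q)$ contributes
\begin{equation*}
-\int_qU_{12}(q)\,q_\parallel^2\big[(\xi_1^2+\xi_2^2)\,\mathcal S_{12}(q)-2\xi_1\xi_2\,\mathcal S_{12}(|\mathbf q-\mathbf p|)\big],
\end{equation*}
in addition to its mean-field term. For $U_{12}=-g$ we shift $\mathbf q$ in the second term and obtain
\begin{equation*}
-2gr_1r_2\int_q\mathcal S_{12}+\frac{g(r_1-r_2)^2}{3p^2}\int_qq^2\mathcal S_{12}.
\end{equation*}
The intraspecies terms follow by setting $\xi_1=\xi_2$ and including a factor $\frac12$. The sum is Eq.~(\ref{Kinf}). At large loop momentum the angle-averaged integrands expand in even powers. There are thus no logarithmic divergences, and the contact limit only requires dropping the powers of the cutoff.

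\emph{Equal masses.} We again use $m=gn=1$. The modes are
\begin{equation*}
r_{ic}=\frac1{\sqrt n},\qquad r_{1d}=\sqrt{\frac{n_2S_q}{n_1n}},\qquad r_{2d}=-\sqrt{\frac{n_1S_q}{n_2n}} .
\end{equation*}
For $r_1=r_2=r$, Eq.~(\ref{Kinf}) gives
\begin{equation*}
\mathcal K_\infty=r^2\Big(\delta g\,n^2+\int_qE_q\Big)=nr^2\Big(\delta g\,n+\frac{128}{15}\zeta\Big).
\end{equation*}
The amplitude $M_{cd}$ vanishes by orthogonality, and $M_{cc}$ vanishes because $V=0$ for free dispersions. For two spin waves we use
\begin{equation*}
\epsilon_q+\epsilon_k=2(xy-1),\quad \epsilon_q-\epsilon_k=2hs,\quad
\frac1{S_q}+\frac1{S_k}=\frac{2h}{x-y},\quad \frac1{S_q}-\frac1{S_k}=\frac{-2s}{x-y},
\end{equation*}
and $S_qS_k=(x-y)/(x+y)$. We find $M_{dd}=r\mathcal T/\sqrt{E_qE_k}$, with
\begin{equation*}
\mathcal T=(x-y)V=x-y+z^2y-yh^2s^2/z^2 .
\end{equation*}
The response of the total density at any $p$ and $\omega$ is therefore
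\begin{gather}
\chi(p,\omega)=\frac{2n\epsilon_p}{\omega^2-\epsilon_p^2-2\epsilon_p[\delta g\,n+\zeta\mathcal F(z,\omega)]},\nonumber\\
\mathcal F=\frac{128}{15}+\frac2z\,\mathrm{f.p.}\!\int_0^{\operatorname{arsinh}z}\!d\tau\int_{x_-}^{x_+}\!dx\,\frac{y\mathcal T^2}{(\omega+i0)^2/4-y^2h^2}.\label{offshell}
\end{gather}

To compare with Eq.~(\ref{double}), set $\omega=2z^2$ and note the identity
\begin{equation*}
\frac{N-y\mathcal T^2}{D}=y(y^2-2)-\frac{2s^2}{z^2}(x-y+z^2y)+\frac{yh^2s^4}{z^4}.
\end{equation*}
The $x$ interval has midpoint $z^2y/s^2$ and half-length $z^2/s^2-1$. With $s=zt$, the difference between the two double integrals, including the factor $2/z$, is
\begin{equation*}
-4\,\mathrm{f.p.}\!\int_0^1dt\,\frac{1-t^2}{t^2}\Big[1+\frac23(1-t^2)^2\Big]=8+\frac{128}{15}.
\end{equation*}
Hence $\mathcal F(z,\epsilon_p)=F(z)$ for every $z$. The sum-rule construction and the Beliaev diagrams agree.

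\textit{D. Accuracy}--
We measure momenta in units of $mc_s$, so that $v^2\sim\zeta$ and $1/n\sim\zeta$. The droplet is assumed to be away from its spinodal. Write the exact root as
\begin{equation*}
\omega^2=\omega_c^2+p^2[w(p)+\varrho(p)].
\end{equation*}
The remainder $\varrho$ contains the higher loops, the second-order mixing of the branches, and the shift of the frequency argument in $w$. By definition $v^2=w(0)+\varrho(0)$. The error of Eq.~(\ref{general}) is thus $p^2[\varrho(p)-\varrho(0)]$, to be compared with $\omega^2\sim\zeta p^2+p^4$.

For $p\gtrsim1$ the loop expansion gives a relative error $O(\zeta^2)$ directly. For $p\ll1$ there are three kinds of contributions.

(i) Diagrams whose loop momenta are all of order one or larger can be expanded in the external momentum and frequency. They give a local action for the densities and superfluid velocities. On the lower branch, $\omega^2/p^2$ and $(r_1-r_2)/r_1$ are series in $p^2$ whose first terms are $O(\zeta)$. This part of $\varrho$ is therefore $O(\zeta^2)+O(\zeta^2p^2)$. The constant cancels in $\varrho(p)-\varrho(0)$, and the rest is of relative order $\zeta^2$.

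(ii) Spin waves with momenta of order $p$ are derivatively coupled. They give terms of order $p^4\ln p$, as in Eq.~(\ref{small}). The $O(\zeta)$ term of this kind is included in $w$.

(iii) Loops of phonons with momenta of order $p$ have the vertices of Sec.~E. Their relative size is at most $\zeta^{5/2}$ for $p\lesssim v$. For $v\ll p\ll1$ it is $\zeta(\zeta+p^4)^2/p$. The part $\zeta p^7$ is included in $w$, and the rest is smaller than $\zeta^2$.

Near a square-root threshold, an $O(\zeta)$ displacement of the threshold changes $F$ by $O(\zeta^{1/2})$. Within $|p-p_c|\lesssim\zeta$ the error therefore rises to $O(\zeta^{3/2})$, and the cusp is rounded on this scale.

\textit{E. Decay into two phonons}--
For $p\ll mc_s$ the two densities move together, with $r_1=r_2=r$ and $r_p^2=S_p/n_*$. Here $n_*=\rho/m_*$, and in this section $\epsilon_p=p^2/2m_*$ and $S_p=\epsilon_p/\omega_p$. Equation~(\ref{V}) contains the masses only as $1/m_i$ and $m_i$. Thus $\sum_in_iV_i=n_*V$, where $V$ is the vertex for mass $m_*$.

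We use units $m_*=v=1$. The relations $\mathbf q\cdot\mathbf k=\epsilon_p-\epsilon_q-\epsilon_k$ and $\omega=\epsilon/S=S(\epsilon+2)$, together with $\omega_p=\omega_q+\omega_k$, give
\begin{equation*}
2S_pS_qS_kV=S_q+S_k-S_p+3S_pS_qS_k .
\end{equation*}
The local energy adds $n^3\mathcal E'''r_pr_qr_k$, where $n^3\mathcal E'''=\kappa\rho v^2$. The amplitude is
\begin{equation}\label{Msoft}
M=\frac{S_q+S_k-S_p+(3+2\kappa)S_pS_qS_k}{2\sqrt{n_*S_pS_qS_k}},
\end{equation}
and $\Gamma=\pi\int_qM^2\delta(\omega_p-\omega_q-\omega_k)$.

The variables of Sec.~A apply with the phonon dispersion in place of $E_q$. Energy conservation gives $hy=S_pY^2$, $xy=\tilde R$, and $|\tau|<\theta$. The numerator of Eq.~(\ref{Msoft}), multiplied by $\cosh\theta_q\cosh\theta_k$, is
\begin{equation*}
h+S_p[(1+\kappa)x-(2+\kappa)y]=\frac{S_p}{y}\big[Y^2+(1+\kappa)\tilde R-(2+\kappa)y^2\big].
\end{equation*}
The delta function supplies $1/2\tilde R$, and $S_p/p=1/2Y$. This gives Eq.~(\ref{rate}).

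For $\theta\ll1$ the bracket is $\frac12(3+\kappa)(\theta^2-\tau^2)$, so $\Gamma=(3+\kappa)^2p^5/960\pi\rho$. For $\theta\gg1$ it tends to $(2+\kappa)Y^2$, so $\Gamma=(2+\kappa)^2(m_*v)^4p/8\pi\rho$. Setting $\kappa=5/2$ gives Eq.~(\ref{limits}).

For unequal masses and $p\gg m_*v$ we also need the next order in momentum, and we restore units. Both $\sum_in_ie_i$ and $\sum_in_i(m_i/m_*^2-1/m_i)$ vanish, so we can write
\begin{equation*}
m_i/m_*^2-1/m_i=\beta e_i .
\end{equation*}
Put $r_{ic}=r(1+\eta_iq^2)$. Equation~(\ref{modes}) gives $\sum_in_ie_i\eta_i=\beta/4$. Multiplying the same equation by $n_ir_{ic}$ and summing over $i$ gives $b=\beta^2/16n_*$, which is Eq.~(\ref{b}).

Energy conservation now requires $\mathbf q\cdot\mathbf k=2m_*b\,q^2k^2$. At lowest order $V_i=\beta e_ip^2/4$, and the sum $\sum_in_iV_i$ vanishes. At the next order,
\begin{align*}
\sum_in_iV_i&=\frac{n_*}{4m_*}\big[2\,\mathbf q\cdot\mathbf k-2m_*b\,(p^4+q^4+k^4)\big]=n_*b\,(2q^2k^2-p^4),\\
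\sum_in_iV_i\,\eta_i(p^2+q^2+k^2)&=\frac{\beta^2p^4}{8}=2n_*b\,p^4 .
\end{align*}
Adding the large-momentum limit of Eq.~(\ref{Msoft}), we obtain
\begin{equation*}
\sqrt{n_*}\,M=(2+\kappa)\,m_*v^2+b\,(p^4+2q^2k^2).
\end{equation*}
For a quadratic dispersion $\Gamma=m_*p\langle M^2\rangle/8\pi$, where $q^2=\ell p^2$, $k^2=(1-\ell)p^2$, and $\ell$ is uniform on $[0,1]$. The averages of $1+2\ell(1-\ell)$ and of its square are $4/3$ and $9/5$. This gives Eq.~(\ref{rate9}). For $p\lesssim m_*v$ these terms are of relative order $\zeta$ or smaller, so the sum of Eqs.~(\ref{rate}) and (\ref{rate9}) is the leading rate for all $p\ll mc_s$.

\end{document}
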